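\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\hT}{\widehat T}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Noncommutative wall-crossing and quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reineke's factorization formula for Poisson automorphisms is lifted to automorphisms of a free algebra, for every finite quiver and every stability. The coefficient of each word is the Euler characteristic of a piece of a framed moduli space. All coefficients are non-negative, and this positivity persists when the initial binomials are replaced by arbitrary series.
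\end{abstract}

\section{Introduction}

The wall-crossing formula of \cite{KS} is an identity between ordered products of Poisson automorphisms. For an acyclic quiver, Reineke \cite[Theorem 2.1]{R} expressed the factors through Euler characteristics of the smooth models of \cite{ER}. Later work established integrality \cite{R2}, versions for quivers with potential \cite{JS,Br}, a description by intersection cohomology \cite{MR}, and classical and quantum positivity \cite{GHKK,DM}. Burcroff, Lee and Mou \cite{BLM} proved classical positivity with general initial functions in place of $1+x$; see \cite{Ta} for a quantum Schur positivity in rank two. In all these results the variables commute or $q$-commute.

The initial automorphisms also exist in free variables. In rank two they are Kontsevich's transformations \cite{Ko}, whose iterates are positive by \cite{LS,Ru}. For configurations of curves they are mutations of noncommutative local systems \cite{STW,GK}; a skein-valued wall-crossing formula appears in \cite{ELPS}. In this paper we determine the wall-crossing factors in free variables, for all slopes. Theorem \ref{main} identifies the coefficient of each word with the Euler characteristic of a piece of a smooth model, and proves positivity word by word for arbitrary initial series. Loops and oriented cycles are allowed, but we do not treat potentials. For acyclic quivers, Reineke's theorem and its quantization are two specializations of the result.

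In section \ref{feq} we reduce the factorization to a system of functional equations. In section \ref{hecke} we solve this system by counting trees in a vertex model, and deduce positivity from the theory of Hecke algebras. Section \ref{smooth} identifies the numbers of trees with Euler characteristics. Section \ref{quant} treats quantization, and section \ref{examples} contains examples.

Several tools are borrowed. The local weights are those of the coloured stochastic six-vertex model \cite{BW}, and trees are read as words by a tour as in \cite{Be}. The fixed point construction of section \ref{filtrations} is modelled on the construction of polygons in buildings in \cite{KLM}, and the point count on Deodhar's method \cite{De}.

\section{Statement of the result}

Let $Q$ be a finite quiver with set of vertices $I$ and $a_{ij}$ arrows from $i$ to $j$. Put $\Lambda^+={\bf N}I$ and fix a stability $\Theta:{\bf Z}I\rightarrow{\bf Z}$. The slope of $0\neq d\in\Lambda^+$ is $\mu(d)=\Theta(d)/\dim d$, and $\Lambda^+_\mu$ consists of $0$ and the vectors of slope $\mu$. If $Q$ is acyclic, we number its vertices $i_1,\ldots,i_r$ so that arrows decrease the index.

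The smooth model $M^\Theta_{d,i}(Q)$ of \cite{ER} parametrizes pairs $(M,v)$ up to isomorphism. Here $M$ is a semistable complex representation of dimension vector $d$, $v\in M_i$, and $\mu(M/N)>\mu(M)$ for every proper subrepresentation $N$ containing $v$. Let $M^{\rm nil}_{d,i}$ be the closed subset where $M$ is nilpotent. It is the whole space if $Q$ is acyclic. In general it has the same Euler characteristic, because it contains all fixed points of the ${\bf C}^*$-action rescaling the arrows.

For acyclic $Q$, Reineke's theorem states that the automorphisms $T_i(x_j)=x_j(1+x_i)^{a_{ji}-a_{ij}}$ of ${\bf Q}[[x_i:i\in I]]$ satisfy
\begin{equation}\label{reineke}
T_{i_1}\circ\ldots\circ T_{i_r}=\prod^\leftarrow_{\mu}T_\mu,\quad
T_\mu(x_j)=x_j\prod_{i}\Big(\sum_{d\in\Lambda^+_\mu}\chi(M^\Theta_{d,i}(Q))x^d\Big)^{a_{ji}-a_{ij}},
\end{equation}
the slopes decreasing from left to right.

To pass to free variables, take an oriented circle $\Gamma_i$ for each $i\in I$. On it mark, in any order, a base point, one point for each tail of an arrow at $i$, and one point for each head of an arrow at $i$. Let $H_i$ be the set of these points and $H=\bigsqcup_iH_i$. We write $h'$ for the successor of $h$ on its circle. If $h$ is an end of an arrow, $h^*$ denotes the other end. Identifying each such $h$ with $h^*$ gives a directed graph $\Gamma$ with one \emph{crossing} for each arrow.

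Let $y_h$ be a letter standing for the arc from $h$ to $h'$, and let $x_h=y_hy_{h'}\cdots$ be the word going once around the circle from $h$. A word is \emph{balanced of class} $d$ if each $y_h$ with $h\in H_i$ occurs exactly $d_i$ times. We take commuting indeterminates $p_{i,n}$ and put
$$f_i(x)=1+\sum_{n\geq1}p_{i,n}x^n,\qquad \widehat B={\bf Z}[p_{i,n}]\langle\langle y_h:h\in H\rangle\rangle.$$

Let $\cG$ be the set of tuples $U=(U_h)_{h\in H}$ of series of balanced words with constant term $1$. Put $L_h(U)=U_{h^*}$ if $h$ is a tail, and $R_h(U)=U_{h^*}$ if $h$ is a head. In all other cases $L_h(U)$ and $R_h(U)$ equal $1$. Define a continuous automorphism $\varphi_U$ of $\widehat B$ and a product on $\cG$ by
$$\varphi_U(y_h)=L_h(U)\,y_h\,R_{h'}(U)^{-1},\qquad (U*V)_h=\varphi_U(V_h)\,U_h.$$
By Lemma \ref{group}, $\cG$ is a group and $\varphi_{U*V}=\varphi_U\circ\varphi_V$. Let $\cG_\mu$ be the subgroup of tuples involving only classes in $\Lambda_\mu^+$.

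Let $\hT_j\in\cG$ have components $f_j(x_h)$ for $h\in H_j$, and $1$ elsewhere. For $F,C\in\cG$, let $X_h(F,C)$ arise from $x_h$ by the substitution
$$y_g\mapsto L_g(F)\,y_g\,R_{g'}(C)\qquad(g\in H).$$
The equations $\hT_h=f_i(X_h(\hT,1))$ for $h\in H_i$ recursively define an element $\hT\in\cG$, which does not depend on $\Theta$.

\begin{theorem}\label{main} There is a unique factorization
$$\hT=\prod^\leftarrow_{\mu\in{\bf Q}}\hT_\mu,\qquad \hT_\mu\in\cG_\mu,$$
and $\hT=\hT_{i_1}*\ldots*\hT_{i_r}$ if $Q$ is acyclic. For all $\mu\in{\bf Q}$ and $h\in H_i$, the following holds.
\begin{enumerate}
\item The coefficient of every word in $(\hT_\mu)_h$ is a polynomial in the $p_{j,n}$ with non-negative integer coefficients.
\item Suppose that $f_j(x)=1+x$ for all $j$. For $d\in\Lambda^+_\mu$, the variety $M^{\rm nil}_{d,i}$ is the disjoint union of the constructible subsets $M_{h,w}$ of Definition \ref{pieces}, indexed by the words $w$ of class $d$, and
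$$(\hT_\mu)_h=\sum_{d\in\Lambda^+_\mu}\ \sum_{w\text{ of class }d}\chi(M_{h,w})\,w.$$
\end{enumerate}
\end{theorem}

In part 2, let the letters commute and put $x_i=\prod_{h\in H_i}y_h$. Then $\varphi_{\hT_j}$ becomes $T_j$, and $\varphi_{\hT_\mu}$ becomes $T_\mu$ by additivity of $\chi$. This recovers (\ref{reineke}).

The order of the letters also retains the Betti numbers. For an arrow $\alpha$, let $a_\alpha$ be the arc leaving its tail and $b_\alpha$ the arc entering its head. For $w$ of class $d$, define
$${\rm area}(w)=\sum_\alpha\#\{\mbox{pairs of occurrences in $w$ of $a_\alpha$ before $b_\alpha$}\}-\sum_{j\in I}\binom{d_j}{2}.$$

\begin{corollary}\label{betti} If $Q$ is acyclic and $h\in H_i$, then
$$\sum_k\dim H^{k}(M^\Theta_{d,i}(Q),{\bf Q})\,q^{k/2}=\sum_{w\text{ of class }d}\chi(M_{h,w})\,q^{{\rm area}(w)}.$$
\end{corollary}

\section{Functional equations}\label{feq}

The statements of this section remain valid after any specialization of the $p_{j,n}$.

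\begin{lemma}\label{group} The set $\cG$ is a group, $\varphi_{U*V}=\varphi_U\circ\varphi_V$, and each element of $\cG$ is uniquely a descending product of elements of the subgroups $\cG_\mu$. If $Q$ is acyclic, then $\hT=\hT_{i_1}*\ldots*\hT_{i_r}$.
\end{lemma}

\proof We have $L_h(U*V)=\varphi_U(L_h(V))L_h(U)$, and likewise for $R_h$. This gives $\varphi_{U*V}=\varphi_U\circ\varphi_V$, and hence associativity. Moreover,
\begin{equation}\label{linear}
(U*V)_h-1=(U_h-1)+(V_h-1)+\ldots,
\end{equation}
where each omitted word has a class which is a sum of non-zero classes occurring in $U$ and in $V$, at least one from each. Induction on $\dim d$ now yields inverses, the subgroup property, and the unique factorization.

For acyclic $Q$, put $W=\hT_{i_1}*\ldots*\hT_{i_r}$, and let $W'$ be the product of the first $n-1$ factors. For $h\in H_{i_n}$ we have $W_h=f_{i_n}(\varphi_{W'}(x_h))$. The tuple $W'$ agrees with $W$ at the heads of arrows leaving $i_n$, and equals $1$ at the tails of arrows entering $i_n$. Thus $\varphi_{W'}(x_h)=X_h(W,1)$, so $W=\hT$.\hb

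Fix an irrational number $\nu$ and put $\theta(d)=\Theta(d)-\nu\dim d$, which is non-zero for $0\neq d\in\Lambda^+$. We call $\nu$ \emph{adapted} to $d$ if $\nu>\mu(d)$ and no non-zero $e\leq d$ in $\Lambda^+$ has slope strictly between $\mu(d)$ and $\nu$.

\begin{proposition}\label{equations} There is exactly one pair $F,C\in\cG$ such that all $F_h-1$ involve only classes with $\theta<0$, all $C_h-1$ involve only classes with $\theta>0$, and
\begin{equation}\label{FC}
F_h\,C_h=f_i(X_h(F,C))\qquad(i\in I,\ h\in H_i).
\end{equation}
We have $F=\prod^\leftarrow_{\mu<\nu}\hT_\mu$. If $\nu$ is adapted to $d$, then $F_h$ and $(\hT_{\mu(d)})_h$ have the same terms of class $d$.
\end{proposition}

\proof Equation (\ref{FC}) determines the terms of class $d$ in $F_h+C_h$ from those of smaller dimension. The sign of $\theta(d)$ assigns them to $F_h$ or to $C_h$. This proves uniqueness.

Write $\hT=U*F$ with $F=\prod^\leftarrow_{\mu<\nu}\hT_\mu$. Let $W$ be the inverse of $U$ in $\cG$, and put $C_h=(W_h)^{-1}$. The sign conditions hold by (\ref{linear}). Since $F=W*\hT$, we have
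$$\varphi_W(L_g(\hT)y_g)=L_g(F)\,y_g\,R_{g'}(C).$$
Therefore $F_hC_h=\varphi_W(\hT_h)=f_i(X_h(F,C))$. The last assertion follows from (\ref{linear}).\hb

\section{Hecke algebras and trees}\label{hecke}

Choose real numbers $\theta(y_h)$ with $\sum_{h\in H_i}\theta(y_h)=\theta(i)$, and extend $\theta$ additively to words. We require $\theta(w)\neq0$ for every non-empty word $w$. This is automatic for balanced words, and for the others it excludes countably many hyperplanes.

The \emph{site} of $h\in H_i$ is a point of $\Gamma_i$ lying immediately before $h$ if $h$ is a tail, and immediately after $h$ otherwise. A \emph{walk at} $h$ is a directed path in $\Gamma$ from this site to itself; it may change circles at crossings. Its \emph{height} starts at $0$. Whenever it passes the midpoint of an arc $y_g$, we record the letter $y_g$ and add $\theta(y_g)$ to the height. We identify a walk with its word. By the choice of $\theta$,
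\begin{equation}\label{generic}
\mbox{two passages of a walk through the same point have different heights.}
\end{equation}
We write $[w]F$ for the coefficient of $w$ in $F$.

\subsection{Crossings}

For a set $S$ of $n$ real numbers, let $\cV_S$ be the free ${\bf Z}[u^{\pm1}]$-module on the orderings of $S$. Let $\sigma_k$ act on the entries in places $k$ and $k+1$ by
$$(a,b)\mapsto\begin{cases}(b,a)&\text{if }a<b,\\ u\,(b,a)+(1-u)\,(a,b)&\text{if }a>b.\end{cases}$$
This is the left regular representation of the Hecke algebra $\cH_n$ of the symmetric group, with quadratic relation $\sigma_k^2=(1-u)\sigma_k+u$. If $e_S$ is the increasing ordering, the orderings are the elements $\sigma_\pi e_S$, where $(\sigma_\pi)$ is the standard basis. The coefficient $\tau(\beta)$ of $1$ in $\beta\in\cH_n$ satisfies $\tau(\beta\beta')=\tau(\beta'\beta)$; see \cite[8.1]{GP}.

We picture $\sigma_k$ as a crossing of two wires. The left one, the \emph{tail wire}, arrives with height $a$, and the right one, the \emph{head wire}, arrives with height $b$. The heights may stay on their wires, with weight $1$ if $a<b$ and weight $u$ if $a>b$. If $a>b$, they may instead change wires, with weight $1-u$. We call this a \emph{turn}.

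A \emph{grid} moves a bundle of $n$ tail wires across a bundle of $n'$ head wires. Each tail wire meets the head wires from left to right, and each head wire meets the tail wires from right to left. Prescribe the incoming sets of heights $S,T$ and the outgoing sets $S',T'$ on the two bundles. The grid then defines a map $\cV_S\otimes\cV_T\rightarrow\cV_{S'}\otimes\cV_{T'}$, which is $\cH_n\otimes\cH_{n'}$-linear by the braid relations. Evaluation at $e_S\otimes e_T$ shows that this map equals
\begin{equation}\label{grid}
\sum_{\pi,\pi'}c_{\pi,\pi'}\,A_\pi\otimes A_{\pi'},\qquad c_{\pi,\pi'}\in{\bf N}[u,1-u],
\end{equation}
where $A_\pi$ is the $\cH_n$-linear map with $e_S\mapsto\sigma_\pi e_{S'}$.

\subsection{Diagrams}

Fix $\ell\geq1$ and indeterminates $s_{j,c}$ for $j\in I$ and $1\leq c\leq\ell$.

A \emph{diagram} arises from $\Gamma$ by replacing each circle by a possibly empty bundle of parallel wires, and each crossing by a grid. The wires of a bundle have colours in $\{1,\ldots,\ell\}$, weakly increasing from left to right. On each circle we choose an unmarked point, the \emph{cut}. Some wires may be severed at the cut; they are called \emph{roots}, and the others are called \emph{closed}. A diagram may also contain \emph{rows}. A row is an extra wire which, at one point of a circle, crosses the closed wires with colours in a given range, either as a tail wire or as a head wire. Roots and rows are called \emph{open}.

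Declare some of the wire crossings to be turns. From the beginning of an open wire we obtain a path by following the orientation, changing wires at each turn, up to the end of an open wire. If there are several open wires, they will be ordered so that their paths project to consecutive pieces of one walk. This defines a word, and heights along the paths.

\begin{definition}\label{state} A set of turns is a \emph{state} if
\begin{enumerate}
\item the paths cover all wires,
\item at every turn, the height arriving on the tail wire is the larger one,
\item at every cut, the heights on closed wires of the same colour increase from left to right.
\end{enumerate}
Its \emph{monomial} has a factor $s_{j,c}$ for each closed wire of colour $c$ along $\Gamma_j$. Its \emph{weight} is the monomial times the product of the weights of all wire crossings.
\end{definition}

Join two wires by an edge for each turn between them. Every component of the resulting graph contains an open wire. Hence a state with $n$ closed wires has at least $n$ turns. If it has exactly $n$, every component is a tree containing exactly one open wire, and each path ends on the wire where it began. We then call the state a \emph{forest}, or a \emph{tree} if there is only one open wire. Dividing a sum of weights by $(1-u)^n$ and setting $u=1$ leaves the sum of the monomials of the forests. We call this \emph{passing to forests}.

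By (\ref{generic}), the states with word $w$ are the labellings by heights, obeying the crossing rule and condition 3, in which each bundle carries at each point exactly the heights with which $w$ passes there. Their total weight is therefore a contraction of the maps (\ref{grid}).

The \emph{series} of a family of forests is the sum of their monomials times their words, over all numbers and colourings of closed wires. Let $F_h$ be the series of trees whose open wire is a tail row crossing all colours at the site of $h$. Define $C_h$ in the same way with a head row. Both have constant term $1$. Heights decrease along a tail row and increase along a head row, so the sign conditions of Proposition \ref{equations} hold.

\begin{lemma}\label{cuts} The series of trees whose open wire is a given row does not depend on the cuts.
\end{lemma}

\proof Fix the word and the colouring, and expand all grids by (\ref{grid}). Each circle then contributes a sum $\sum_\xi\langle\xi|A|\xi\rangle$ of diagonal matrix coefficients, where $\xi$ runs through the orderings which increase within each colour. Here $A$ is the composite of the maps around the circle, starting from the cut.

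These maps, including that of the row, are linear over the parabolic Hecke algebra preserving the colours. The orderings $\xi$ form a basis of $\cV_S$ over this algebra. So the sum equals $\tau$ applied to the trace of the matrix of $A$, and it is invariant under cyclic permutation of the maps. Now pass to forests.\hb

We say that a root is \emph{at level} $a\in{\bf R}\cup\{-\infty\}$ if, among the closed wires of its bundle and colour, exactly those of height $<a$ at the cut lie to its left.

\begin{lemma}\label{product} Consider forests with prescribed open wires, the colours, levels and relative order of the roots being given. Their series is the ordered product of the series of trees for the individual open wires, with heights and levels translated accordingly. The same holds when one open wire is divided into consecutive parts.
\end{lemma}

\proof A forest gives a tree for each open wire, or part, on deleting the closed wires not attached to it. Conversely, given such trees, translate their heights so that each path starts at the height where the previous one ends. By (\ref{generic}) there is exactly one way to interleave their wires which respects the colours, condition 3 and the levels. Letting wires of different trees cross without turns gives the inverse construction.\hb

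\subsection{Solution of the functional equations}

\begin{proposition}\label{solution} The series $F_h$ and $C_h$ solve (\ref{FC}) for $f_j(x)=\prod_{c=1}^\ell(1+s_{j,c}x)$.
\end{proposition}

\proof Fix $h\in H_i$. Let $F^c$ and $C^c$ be defined like $F_h$ and $C_h$, but with a row crossing only the colour $c$. By Lemmas \ref{cuts} and \ref{product},
\begin{equation}\label{colours}
F_h=F^1\cdots F^\ell,\qquad C_h=C^\ell\cdots C^1.
\end{equation}
Cut $\Gamma_i$ at the site of $h$. Let $X^c$ be the series of trees with a root of colour $c$ along $\Gamma_i$ at level $-\infty$. Define $\widetilde X^c$ similarly, but with the root at level $\min(0,\theta(w))$, where $w$ is the word of the tree.

\emph{Step 1: $X^1=X_h(F,C)$.} The root is the leftmost wire of its bundle. At a tail $g\in H_i$, it is the last tail wire met by each closed head wire. It therefore forms a tail row at the site of $g^*$. At a head $g\in H_i$, it is the first head wire met by each closed tail wire, so it forms a head row at the site of $g^*$. Divide the root into these rows and its arcs, and apply Lemmas \ref{cuts} and \ref{product}. This also covers loops, since in a tree the root has no turn with itself.

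\emph{Step 2: $F^c+C^c=2+s_{i,c}\widetilde X^c$.} For $F^c$, put the cut just before the row. After one turn, the row carries a height smaller than that of all wires it has yet to meet. So there is no second turn. For $C^c$, put the cut just after the row, which now moves from right to left. Its first turn leaves the height $0$ on a wire. A second turn would leave a larger height further to the left, violating condition 3.

Thus, for a non-empty word $w$, the row turns at exactly one wire. Sever this wire and delete the row. We get a root at level $\theta(w)<0$ in the first case, and at level $0<\theta(w)$ in the second. The construction is reversible, and it removes one factor $s_{i,c}$.

For the next two steps, let $w$ be a walk at $h$ of class $d\neq0$, and put $b=\theta(w)$. Let $S$ be the set of heights of its $d_i-1$ intermediate passages through the site of $h$. Sever all wires along $\Gamma_i$ at this site. Keep the other bundles closed, and sum over their colourings. Contracting the grids gives a map
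$$Z_w:\cV_{S\cup\{0\}}\rightarrow\cV_{S\cup\{b\}},$$
with scalars extended by the $s_{j,c}$. It is $\cH_{d_i}$-linear by (\ref{grid}). A colouring of $S$ determines an ordering of $S$, first by colour and then by size, and thus an arrangement of closed wires along $\Gamma_i$.

\emph{Step 3: $F^cC^c=1+s_{i,c}X^c$.} We lower the level of a root of colour $c$ from $\min(0,b)$ to $-\infty$. The elements $a\in S$ which it passes correspond to the factorizations $w=w_1w_2$ into walks at $h$ with $a=\theta(w_1)<0<\theta(w_2)$. Passing $a$ changes the place of the root only if $a$ has colour $c$. In that case, let $\sigma_k$ act on the two adjacent wires concerned. Displaying only these two entries, the identity $Z_w\sigma_k=\sigma_kZ_w$ gives
$$\langle b,a|Z_w|0,a\rangle=\langle a,b|Z_w|a,0\rangle+(1-u)\,\langle b,a|Z_w|a,0\rangle.$$
The first two terms describe the root to the left and to the right of the closed wire of height $a$. The last term describes two roots, both at level $a$. The right one carries the path $w_1$ from height $0$ to $a$, and the left one carries the path $w_2$ from height $a$ to $b$. For each of them, $a$ is the smaller of its two end heights.

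Multiply by the monomial of the colouring of $S$, sum over colourings and over $a$, and pass to forests. By Lemma \ref{product},
$$[w]X^c=[w]\widetilde X^c+s_{i,c}\sum_{\substack{w=w_1w_2\\ \theta(w_1)<0<\theta(w_2)}}[w_1]\widetilde X^c\cdot[w_2]\widetilde X^c.$$
Multiplying by $s_{i,c}$ and using Step 2 proves the claim.

\emph{Step 4: $F^1\cdots F^{c-1}X^c=X^1F^1\cdots F^{c-1}$.} Fix a colouring of $S$. In the associated ordering, insert $0$ at the far left to get $\xi$, and insert $b$ just after the colours $<c$ to get $\eta$. Let $\beta\in\cH_{d_i}$ move the leftmost wire across the wires of colour $<c$. Then
$$\langle\eta|Z_w\beta|\xi\rangle=\langle\eta|\beta Z_w|\xi\rangle.$$
On the left, the open wire is a tail row across the colours $<c$, followed by a root at the left end of colour $c$. On the right, it is a leftmost root followed by such a row. Sum over the colourings with their monomials, pass to forests, and apply Lemmas \ref{cuts} and \ref{product}.

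Steps 3 and 4 give $F^1\cdots F^cC^c=(1+s_{i,c}X^1)F^1\cdots F^{c-1}$. By (\ref{colours}) and induction, $F_hC_h=\prod_c(1+s_{i,c}X^1)$. Step 1 completes the proof.\hb

\subsection{Positivity}

We use the following consequence of \cite[Theorem 3.2.9 and section 8.2]{GP}. Modulo commutators, each $\sigma_\pi\in\cH_n$ is an ${\bf N}[u,1-u]$-linear combination of elements $\sigma_\gamma$ with $\gamma$ of minimal length in its conjugacy class. In the symmetric group, such a $\gamma$ is a product of distinct simple reflections.

\begin{proposition}\label{positive} For indeterminate $p_{j,n}$, all coefficients of the tuple $F$ of Proposition \ref{equations} lie in ${\bf N}[p_{j,n}]$.
\end{proposition}

\proof Let $w$ have class $d$, and take $\ell\geq\dim d$. Only the $p_{j,n}$ with $n\leq d_j$ occur in $[w]F_h$. We may identify them with the algebraically independent elementary symmetric polynomials in $s_{j,1},\ldots,s_{j,\ell}$. Let $z_w$ be the total weight of the states with word $w$ whose open wire is a tail row across all colours at the site of $h$. By Proposition \ref{solution}, $[w]F_h$ is the value of $z_w/(1-u)^{\dim d}$ at $u=1$.

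For $\beta\in\cH_{d_j}$, let $A_\beta$ be the $\cH_{d_j}$-linear endomorphism $e_S\mapsto\beta e_S$. Let ${\rm tr}_j(\beta)$ be the sum, over all colourings of $S$, of the monomial of the colouring times $\langle\xi|A_\beta|\xi\rangle$, where $\xi$ is the associated ordering. The proof of Lemma \ref{cuts} shows that ${\rm tr}_j$ vanishes on commutators. Expand the grids and the row by (\ref{grid}), and apply the cited result. This writes $z_w$ as an ${\bf N}[u,1-u]$-linear combination of products $\prod_j{\rm tr}_j(\sigma_{\gamma_j})$, where each $\gamma_j$ is a product of distinct simple reflections.

Let $\sigma_\gamma=\sigma_{k_1}\cdots\sigma_{k_m}$ with distinct indices, and let $\xi=\sigma_\pi e_S$. Then $\langle\xi|A_{\sigma_\gamma}|\xi\rangle$ is the coefficient of $\sigma_\pi$ in $\sigma_\pi\sigma_\gamma$. No non-empty subword of $\gamma$ represents the identity. So this coefficient is $(1-u)^m$ if $k_1,\ldots,k_m$ are all right descents of $\pi$, and is $0$ otherwise. Now $k$ is a right descent exactly if the $(k+1)$-th smallest element of $S$ has a smaller colour than the $k$-th. Summing over the colourings gives
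$${\rm tr}_j(\sigma_\gamma)=(1-u)^m\,p_{j,\lambda_1}p_{j,\lambda_2}\cdots,$$
where $\lambda$ is the cycle type of $\gamma$.

Hence the coefficient in $z_w$ of each monomial in the $p_{j,n}$ lies in ${\bf N}[u,1-u]$. It is divisible by $(1-u)^{\dim d}$. Since the terms of lowest order in $1-u$ cannot cancel, the quotient is non-negative at $u=1$.\hb

\section{Smooth models and the proof of Theorem \ref{main}}\label{smooth}

Fix $h\in H_i$, a non-zero $d\in\Lambda^+$, and $\nu$ adapted to $d$. For a representation $N$, we write $\theta(N)$ for $\theta$ of its dimension vector. A pair $(M,v)$ of dimension vector $d$ defines a point of the smooth model if and only if
\begin{equation}\label{stable}
\theta(N)<0\ \mbox{ for }0\neq N\subset M,\qquad \theta(M/N)>0\ \mbox{ for }v\in N\neq M,
\end{equation}
where $N$ runs through the subrepresentations.

\subsection{Filtrations}\label{filtrations}

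A \emph{filtration} of a finite-dimensional space $V$ is a decreasing family $(E^a)_{a\in{\bf R}}$ of subspaces with $E^a=V$ for $a\ll0$, $E^a=0$ for $a\gg0$, and $E^a=\bigcap_{b<a}E^b$. It has $\dim V$ jumps, counted with multiplicity, and $\deg E$ denotes their sum. The \emph{height} of a vector $v$ is $\sup\{a:v\in E^a\}$. We order filtrations by inclusion at every level. Then $\deg$ is strictly increasing.

We use two order preserving operations.
\begin{itemize}
\item A linear map $\alpha:V\rightarrow W$ sends filtrations $E$ of $V$ and $G$ of $W$ to
\begin{equation}\label{cross}
E'^a=E^a\cap\alpha^{-1}(G^a),\qquad G'^a=G^a+\alpha(E^a).
\end{equation}
We have $\dim E'^a+\dim G'^a=\dim E^a+\dim G^a$, so the combined multiset of jumps is preserved.
\item \emph{Framing} by $v\in V$ adds $v$ to $E^a$ for all $a\leq0$. If $v$ has height $b<0$, this replaces one jump $b$ by $0$. Otherwise it changes nothing.
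\end{itemize}

Let $M$ be a representation and $v\in M_i$. A \emph{system} $E$ consists of a filtration $E_g$ of $M_j$ for each $j\in I$ and $g\in H_j$. We place $E_g$ just before the midpoint of $y_g$, and put $\deg E=\sum_g\deg E_g$. Define $\Phi(E)$ by moving all filtrations forward to the next such place. On the way, raise the jumps of $E_g$ by $\theta(y_g)$, apply (\ref{cross}) for $M_\alpha$ at the crossing of each arrow $\alpha$, and frame by $v$ at the site of $h$. The map $\Phi$ is order preserving, and
\begin{equation}\label{degree}
\deg\Phi(E)=\deg E+\theta(M)+\delta(E),
\end{equation}
where the gain $\delta(E)\geq0$ from the framing is a weakly decreasing function of $E$.

\begin{lemma}\label{walk} Suppose that $M\neq0$ and $\Phi(E)=E$. Then the jumps are the heights of a unique walk $w$ at $h$, whose class is the dimension vector of $M$. The framing replaces the jump $\theta(w)<0$ by $0$; in particular $v\neq0$.
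\end{lemma}

\proof At each crossing, match incoming and outgoing jumps of equal height. Following jumps through $\Phi$ then defines a permutation of all jumps of $E$. A cycle which is not affected by the framing would give a non-empty word with $\theta=0$. So there is a single cycle, and it is affected by the framing. It defines $w$. By (\ref{generic}), the matchings were unique.\hb

\begin{proposition}\label{fixed} Let $M$ be nilpotent of dimension vector $d$. Then $\Phi$ has a fixed point if and only if (\ref{stable}) holds, and the fixed point is unique.
\end{proposition}

\proof \emph{Necessity.} Let $E$ be fixed and let $N$ be a subrepresentation. We follow the total degree of the filtrations induced on $N$ through $\Phi$. The arcs add $\theta(N)$. A crossing does not decrease it, because the restriction of (\ref{cross}) to $N$ contains the result of applying (\ref{cross}) within $N$. The framing does not decrease it either, and adds $-\theta(M)$ if $v\in N$. Thus $\theta(N)\leq0$, and $\theta(N)\leq\theta(M)$ if $v\in N$. Since $\theta$ vanishes on no non-zero dimension vector, (\ref{stable}) follows.

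\emph{Uniqueness.} Let $E$ and $G$ be fixed. For $\varepsilon\geq0$, let $G_\varepsilon$ be $G$ with all jumps lowered by $\varepsilon$. Then $\Phi(G_\varepsilon)\geq G_\varepsilon$, so the levelwise sum $K_\varepsilon=E+G_\varepsilon$ satisfies $\Phi(K_\varepsilon)\geq K_\varepsilon$. On the other hand, $\delta(K_\varepsilon)\leq\delta(E)=-\theta(M)$, so $\deg\Phi(K_\varepsilon)\leq\deg K_\varepsilon$ by (\ref{degree}). Hence $K_\varepsilon$ is fixed. Its degree is continuous in $\varepsilon$, and takes finitely many values by Lemma \ref{walk}, so it is constant. Since $K_\varepsilon=E$ for large $\varepsilon$, we get $E+G=E$. By symmetry, $E=G$.

\emph{Existence.} Assume (\ref{stable}), and let $D$ be large. The systems with all jumps in $[-D,D]$ form a complete lattice. Compose $\Phi$ with the truncation which moves jumps outside $[-D,D]$ to the nearest endpoint. The composite is order preserving, so it has a fixed point $E$ by the Knaster--Tarski theorem.

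Put $b=\max_g|\theta(y_g)|$. The number of jumps is independent of $D$. So we can choose $-D<a_-<0<a_+<D$ such that no jump of $E$ is within distance $b$ of $a_-$ or $a_+$. Let $a$ be one of these two levels, and put $N_g=E_g^a$. The arcs and the truncation do not change these subspaces, and the crossings preserve their total dimension. Hence the framing does not change them either. For $a=a_-$, this means that the subspace at the site of $h$ contains $v$.

We claim that the crossings also leave them unchanged. Let $M^{(n)}\subset M$ be the sum of the images of all paths of length $n$. For a subspace $A$, put $\psi(A)=\sum_{n\geq0}\dim(A\cap M^{(n)})$, a finite sum by nilpotency. Suppose that a crossing sends $(A,B)$ to $(A',B')$. Applying the dimension identity after (\ref{cross}) to $A\cap M^{(n)}$ and $B\cap M^{(n+1)}$, and summing over $n$, gives
$$\psi(A')+\psi(B')\geq\psi(A)+\psi(B)+\dim B'-\dim B.$$
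On summing over all crossings, the $\psi$-terms cancel. Hence $B'=B$ and $A'=A$ at every crossing. So $N_g$ is constant on each circle, and these subspaces form a subrepresentation $N$.

For $a=a_+$, the sum of the jumps above $a$ changes by $\theta(N)$ under $\Phi$, and can only decrease under truncation. So $\theta(N)\geq0$, whence $N=0$. For $a=a_-$, the sum of the jumps below $a$ changes by $\theta(M/N)$, and can only increase under truncation. So $\theta(M/N)\leq0$, whence $N=M$. All jumps of $\Phi(E)$ therefore lie between $a_-$ and $a_+$. The truncation has no effect, and $\Phi(E)=E$.\hb

\begin{definition}\label{pieces} For a word $w$ of class $d$, let $M_{h,w}\subset M^{\rm nil}_{d,i}$ be the set of pairs $(M,v)$ whose fixed point has walk $w$. For the empty word, $M_{h,w}$ is a point.
\end{definition}

These sets may depend on the auxiliary choice of $\theta$. The theorem shows that their Euler characteristics do not.

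\subsection{Proof of Theorem \ref{main}}

Let $V=V_1\supset\ldots\supset V_{n+1}=0$ be a complete flag, and let $E$ be a filtration with distinct jumps. The \emph{position} of $E$ is the ordering $(a_1,\ldots,a_n)$ of its jumps in which $a_k$ is the jump induced on $V_k/V_{k+1}$. By the Bruhat decomposition, the filtrations of a given position form one orbit of the stabilizer of the flag. The position is increasing exactly if the subspaces $E^a$ form the given flag.

\begin{lemma}\label{random} Let $V,W$ be ${\bf F}_q$-spaces with complete flags, and with filtrations $E,G$ whose jumps are all distinct. For a uniformly random $\alpha:V\rightarrow W$, the distribution of the positions of (\ref{cross}) is obtained by applying the grid, with $u=q^{-1}$, to the positions of $E$ and $G$.
\end{lemma}

\proof We use induction on the dimensions. Suppose that $\dim V\geq2$. Choose $e\notin V_2$ of height $a_1$, so that $E$ is the direct sum of its restrictions to $V_2$ and ${\bf F}_qe$. Applying $\alpha|_{V_2}$ gives the restriction of $E'$ to $V_2$, and a filtration $G''$ of $W$. The filtration $G'$ arises from $G''$ by adding $\alpha(e)$ at all levels $\leq a_1$. The jump of $E'$ on $V/V_2$ is the minimum of $a_1$ and the $G''$-height of $\alpha(e)$. Since $\alpha(e)$ is independent of $\alpha|_{V_2}$, the leftmost wire thus acts after the others, as a one-dimensional space.

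Now let $V={\bf F}_qe$ have jump $a$. Let $b$ be the jump on $W/W_2$, and choose $e'\notin W_2$ of height $b$. Write $\alpha(e)=ce'+z$ with $z\in W_2$; then $c$ and $z$ are independent and uniform. If $c=0$ or $a<b$, the quotient $W/W_2$ keeps the jump $b$, and the remaining positions are those for the map $e\mapsto z$ to $W_2$ with $e$ of height $a$. If $c\neq0$ and $a>b$, the quotient gets the jump $a$, and the remaining positions are those for $e\mapsto z$ with $e$ of height $b$. Since $c\neq0$ has probability $1-q^{-1}$, this is the crossing rule.\hb

Framing is the case $\dim V=1$ with jump $0$, so it corresponds to a tail row.

\begin{proposition}\label{euler} The set $M_{h,w}$ is constructible. Its Euler characteristic is the number of trees with word $w$, for $\ell=1$, whose open wire is a tail row at the site of $h$.
\end{proposition}

\proof We may assume that $w$ is a walk at $h$ of class $d$. Let $X_w$ be the space of triples $(M,v,E)$, where $M$ is any representation on fixed spaces of dimension vector $d$, $v\in M_i$, and $E$ is a fixed point with walk $w$. It is a locally closed subscheme, defined over ${\bf Z}$ by rank and incidence conditions, of a product of affine spaces and flag varieties.

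We count its ${\bf F}_q$-points. For an ordering $\xi$, let $K_\xi$ be the Markov kernel which moves a filtration to a uniformly random filtration of position $\xi$ relative to its own flag. By equivariance, the kernel of a random crossing is a linear combination of kernels $K_\xi\otimes K_\eta$, and that of a random framing is a linear combination of kernels $K_\xi$. After expansion, each circle contributes the trace of a product of such kernels. This trace is the number of complete flags, times the probability that one given filtration at the cut returns to itself.

Take the flag of that filtration as reference. Each $K_\xi$ descends to a kernel on positions, and returning means ending in the increasing position. Undoing the expansion and applying Lemma \ref{random}, we obtain
$$\frac{|X_w({\bf F}_q)|}{|G_d({\bf F}_q)|}=q^k\,\frac{z_w(q^{-1})}{(q-1)^{\dim d}}.$$
Here $G_d=\prod_j{\rm GL}_{d_j}$, the integer $k$ depends only on $d$ and $i$, and $z_w(u)$ is the total weight from the proof of Proposition \ref{positive}, taken for $\ell=1$ and $s_{j,1}=1$.

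Write $[X]\in{\bf Z}[z]$ for the $E$-polynomial $E(X;z,z)$ of a complex constructible set, so that $[X](1)=\chi(X)$. By Katz's theorem \cite{Ka}, a scheme over ${\bf Z}$ with polynomial point count $P(q)$ has $[X]=P(z^2)$. So $[X_w]/[G_d]$ takes at $z=1$ the required number of trees.

By Proposition \ref{fixed}, the nilpotent part $X_w^{\rm nil}$ maps bijectively onto the set of pairs $(M,v)$ representing points of $M_{h,w}$. Thus $M_{h,w}$ is constructible. The pairs satisfying (\ref{stable}) form a principal $G_d$-bundle over the smooth model, so $[X^{\rm nil}_w]=[G_d][M_{h,w}]$. Since $[G_d]$ vanishes to order $\dim d$ at $z=1$, it remains to show that $[X_w\setminus X_w^{\rm nil}]$ vanishes to higher order.

Let $\mathbb T$ be the product of a maximal torus of $G_d$ and the group ${\bf C}^*$ rescaling the arrows. Suppose that a non-trivial one-parameter subgroup of $\mathbb T$ fixes $(M,v,E)$. If it does not rescale the arrows, a weight space of non-zero weight is a direct summand of $M$ carrying a fixed point for $v=0$. This contradicts Lemma \ref{walk}. So it grades $M$ with all arrows of the same non-zero degree, and $M$ is nilpotent.

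Hence $\mathbb T$ acts on $X_w\setminus X_w^{\rm nil}$ with finite stabilizers. By \cite[Proposition 4.10]{Th}, this variety is a finite disjoint union of products $(\mathbb T/\mathbb T')\times Y$ with $\mathbb T'$ finite. Its class is therefore divisible by $(z^2-1)^{\dim d+1}$.\hb

We can now prove Theorem \ref{main}. The opening statements are Lemma \ref{group}. Given $d\neq0$, choose $\nu$ adapted to $d$. By Proposition \ref{equations}, the terms of class $d$ in $(\hT_{\mu(d)})_h$ are those of $F_h$. Part 1 follows from Proposition \ref{positive}. Part 2 follows from Proposition \ref{solution} with $\ell=1$ and $s_{j,1}=1$, together with Propositions \ref{fixed} and \ref{euler}.

\section{Quantization}\label{quant}

Let $Q$ be acyclic, with Euler form $\langle d,e\rangle=\sum_id_ie_i-\sum_{i,j}a_{ij}d_ie_j$. Let $A$ be the skew power series ring of \cite[section 3]{R}, with $t^dt^e=q^{-\langle e,d\rangle}t^{d+e}$, taken over ${\bf Q}(q)[p_{j,n}]$. For $P\in A$ with constant term $1$, put $Q^i(P)=P(q^{i\cdot}t)P(t)^{-1}$, where $P(q^{i\cdot}t)$ arises by multiplying each $t^e$ by $q^{e_i}$. Let $P_j$ be the series in $t^j$ with $Q^j(P_j)=f_j(t^j)$. Factor $P_{i_1}\cdots P_{i_r}=\prod^\leftarrow_\mu P_\mu$ according to slope.

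\begin{proposition}\label{quantum} For $h\in H_i$, the series $Q^i(P_\mu)$ arises from $(\hT_\mu)_h$ by replacing each word $w$ of class $d$ by $q^{{\rm area}(w)}t^d$.
\end{proposition}

\proof Take variables $\bar y_g$ with $\bar b_\alpha\bar a_\alpha=q\,\bar a_\alpha\bar b_\alpha$ for all arrows $\alpha$, all other pairs commuting. Then $t^j\mapsto\prod_{g\in H_j}\bar y_g$ embeds $A$ into their skew power series ring. Let $\rho$ be the anti-homomorphism $y_g\mapsto\bar y_g$. Ordering the letters so that tails stand to the left of heads shows that $\rho(w)=q^{{\rm area}(w)}t^d$.

Say that $U\in\cG$ \emph{lifts} $P$ if $\rho(U_g)=Q^j(P)$ for all $j$ and all $g\in H_j$. For example, $\hT_j$ lifts $P_j$. Suppose that the arc $y$ leaves the tail of an arrow to $j$ and enters the head of an arrow from $k$; if either arrow is absent, omit the corresponding factors. Then $t^e\bar y=q^{e_j-e_k}\bar yt^e$, so that
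$$Q^k(P)^{-1}\,\bar y\,Q^j(P)=P\,\bar y\,P^{-1}.$$
Thus, if $U$ lifts $P$, we have $\rho(\varphi_U(\cdot))=P\rho(\cdot)P^{-1}$. Since $Q^j(PP')=Q^j(P)\cdot PQ^j(P')P^{-1}$, a product of lifts is a lift of the product. So $\hT$ lifts $\prod^\leftarrow_\mu P_\mu$.

Assume inductively that each $\hT_\mu$ lifts $P_\mu$ up to an error involving only classes of dimension $\geq n$. The same computation shows that, in dimension $n$, the error of the product is the sum of the errors. This sum is zero, and its summands have distinct slopes. Hence all errors vanish in dimension $n$.\hb

For $f_j=1+x$, the coefficient of $t^d$ in $Q^i(P_\mu)$ is the Poincar\'e polynomial of $M^\Theta_{d,i}(Q)$, by \cite[Lemma 4.3]{R} and \cite[Theorem 5.2]{ER}. This proves Corollary \ref{betti}.

\section{Examples}\label{examples}

\subsection{One arrow}

Let $Q$ have two vertices and one arrow, with tail $h$, and let the source have the larger slope. Put $x=x_h$ and $y=x_{h^*}$, and write $f$ and $g$ for the series at the source and the sink. The initial automorphisms are $x\mapsto g(y)x$ and $y\mapsto yf(x)^{-1}$. For binomials $f,g$, these are Kontsevich's transformations \cite{Ko} up to automorphisms of the free group. The equations (\ref{FC}) read
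$$F_hC_h=f(F_{h^*}x),\qquad F_{h^*}C_{h^*}=g(yC_h).$$

For $f=1+x$ and $g=1+y$ there are three factors, and the middle one has component $1+yx$ at both $h$ and $h^*$. The product of the first two factors has component $1+y(1+x)^{-1}x$ at $h^*$. So positivity holds for single slopes and, by Proposition \ref{positive}, for products over $\mu<\nu$, but not for products over arbitrary intervals of slopes.

For $f=1+x^2$ and $g=1+y^3$, the terms of class $d=(2,3)$ in $\hT_{\mu(d)}$ are
$$y^3x^2+xy^3x\ \mbox{ at }h,\qquad y^3x^2+y^2x^2y+yx^2y^2\ \mbox{ at }h^*.$$
They specialize to $q^{-4}(1+q^3)t^d$ and $q^{-4}(1+q^2+q^4)t^d$. Removing the framing, that is, dividing by $1+q$ or by $1+q+q^2$, leaves $q^{-4}(1-q+q^2)t^d$; compare the negative coefficients in \cite{LLRZ}. Thus the framing is essential for positivity with general initial series.

\subsection{Subspace quivers}

Let $Q$ have a sink $0$ and sources $1,\ldots,m$, with one arrow from each source and $m\geq3$ odd. Take $f_j=1+x$, $\Theta(e)=e_1+\ldots+e_m$ and $d=(2;1,\ldots,1)$. Then $M^\Theta_{d,0}(Q)$ is a ${\bf P}^1$-bundle over the moduli space of stable $m$-tuples of points in ${\bf P}^1$. Mark the heads on $\Gamma_0$ in the order $1,\ldots,m$ after the base point $h$.

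A walk at $h$ of class $d$ goes twice around $\Gamma_0$. It is determined by the set $J$ of sources visited in the first round; call it $w_J$. Its area is $|J|-1$. Up to a positive factor and a small perturbation, the difference between the heights of the two rounds after the $k$-th crossing is $\delta_k$, where
$$\delta_0=\tfrac m2-|J|,\qquad \delta_k=\delta_{k-1}+1\ \ (k\in J),\qquad \delta_k=\delta_{k-1}-1\ \ (k\notin J).$$
Let $n(J)$ be the number of sign changes of this sequence, which is odd since $\delta_m=-\delta_0$.

Put the cut just before the row. In a tree, exactly one source $k$ joins the two wires along $\Gamma_0$. The conditions of Definition \ref{state} say that the sequence returns to the sign of $\delta_0$ at step $k$. Hence
$$\chi(M_{h,w_J})=\frac{n(J)-1}{2}.$$
In particular, coefficients of single words can be arbitrarily large. For $m=5$, Corollary \ref{betti} gives $1+6q+6q^2+q^3=(1+q)(1+5q+q^2)$, the Poincar\'e polynomial of a ${\bf P}^1$-bundle over the quintic del Pezzo surface.

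\end{document}
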